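# A short proof of local well-posedness for the inhomogeneous MHD boundary layer equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao, Huang and Yao proved local well-posedness of the two-dimensional inhomogeneous incompressible MHD boundary layer equations in weighted conormal Sobolev spaces, for densities close to 1. We give a short proof, by one contraction argument in magnetic stream-function coordinates. It needs no smallness assumption and gives an explicit bound on the solution.

## 1. The result

Let $\Omega=\mathbb T\times(0,\infty)$ and $\mu,\kappa>0$. The unknowns are the density $\rho$, the tangential velocity $u$ and the tangential magnetic field $h$. Put
$$v=-\int_0^y u_x,\qquad g=-\int_0^y h_x,\qquad \mathcal D=\partial_t+u\partial_x+v\partial_y,\qquad \mathcal M=h\partial_x+g\partial_y .$$
The boundary layer system is
$$\mathcal D\rho=0,\qquad \rho\,\mathcal Du=\mathcal Mh+\mu u_{yy},\qquad \mathcal Dh=\mathcal Mu+\kappa h_{yy},\qquad (u,h_y)|_{y=0}=0, \tag{1}$$
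with $\rho,u,h\to1$ as $y\to\infty$. We write $U=(\rho,u,h)$, $W=(u,h)$ and $U-1=(\rho-1,u-1,h-1)$.

Fix an integer $m\ge5$ and a real number $l\ge1$. The norm of $L^2_l$ is $\|f\|=\|(1+y)^lf\|_{L^2(\Omega)}$, and $H^k_l$ is the ordinary Sobolev space with this weight. Set
$$\varphi=\frac y{1+y},\qquad Z=\varphi\partial_y,\qquad \partial^\alpha=\partial_t^{\alpha_0}\partial_x^{\alpha_1}Z^{\alpha_2}\partial_y^{\alpha_3}.$$
Norms are taken at a fixed time, and suprema are essential suprema. Define
$$E(t)=\sum_{|\alpha|\le m,\ \alpha_3\le1}\|\partial^\alpha(U-1)\|^2+\sum_{|\alpha|\le1,\ \alpha_3=0}\|(1+y)\partial^\alpha\rho_y\|_{L^\infty}^2,$$
$$\mathcal E(T)=\sup_{[0,T]}E+\sum_{|\alpha|\le m,\ \alpha_3\le1}\int_0^T\big(\mu\|\partial^\alpha u_y\|^2+\kappa\|\partial^\alpha h_y\|^2\big)\,dt .$$
Thus $E$ is the quantity $\|U\|_{\overline{\mathcal B}^m_l}$ of [1], and $\mathcal E$ is the left side of the main estimate there.

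If $U_0-1\in H^{4m}_l$ and $\inf\rho_0>0$, the equations determine the initial time derivatives $U_k=\partial_t^kU(0)\in H_l^{4m-2k}$ for $1\le k\le m$. Norms at $t=0$ are computed from these. We call $U_0$ *regular* if $U_0,\dots,U_{m-1}$ satisfy the boundary conditions in (1). These are the usual compatibility conditions.

**Theorem.** *Let $0<\delta\le1$ and $N,M\ge1$. Let $U_0$ be a uniform limit of regular data satisfying*
$$\rho_0,h_0\ge\delta,\qquad E(0)\le N,\qquad \sum_{|\alpha|\le m,\ \alpha_3=2}\|\partial^\alpha\rho(0)\|^2\le M. \tag{2}$$
*Then there are $T=T(m,l,\mu,\kappa,\delta,N,M)>0$ and a solution of (1) on $[0,T]$ with $U(0)=U_0$, $\rho,h\ge\delta/2$ and*
$$\mathcal E(T)\le c\,\delta^{-6}N^{7/2}, \tag{3}$$
*where $c$ is an absolute constant. It is the only solution with this datum and $\mathcal E(T)<\infty$.*

### Previous results

Liu, Xie and Yang [2] proved local well-posedness for constant density when $h_0$ is bounded below. Gao, Huang and Yao [1, Theorem 1.1] treated variable density for $m\ge5$ and $l\ge2$. They assume, for a small $\delta_0$,
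$$h_0\ge2\delta_0,\qquad \|\rho_0-1\|_{L^\infty}\le\tfrac{2l-1}{16}\delta_0^2,\qquad \|(1+y)\partial_yu_0\|_{L^\infty}\le(2\delta_0)^{-1}.$$
Later work such as [4] quotes their theorem, and we know of no other proof.

Our theorem contains theirs. Their data are limits of compatible $H^{4m}_l$ data (see [1, §4.1]) with respect to $\overline{\mathcal B}^m_l+\widehat{\mathcal B}^m_l$, and $\widehat{\mathcal B}^m_l$ dominates the last sum in (2). Their smallness assumption gives $\rho_0\ge1/2$. So we may take
$$\delta=\min(\delta_0,\tfrac14),\qquad N=1+\|U_0\|_{\overline{\mathcal B}^m_l},\qquad M=1+\|U_0\|_{\widehat{\mathcal B}^m_l}.$$
Then $T$ and the bound (3) depend only on the quantities allowed in [1].

### What is new

The conditions on $\|\rho_0-1\|_{L^\infty}$ and $\partial_yu_0$ are removed, and the bound is explicit. The main contribution is the simpler proof.

We use the magnetic stream function as the normal coordinate. This idea is from [2, §5]. Huang, Liu and Yang [3] combined it with Picard iteration for compressible flow, and noted a loss of regularity on returning to the original variables [3, Remark 2.1]. We add two observations.

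- In a conormal norm that allows two true normal derivatives, the change of variables loses nothing (Lemma 3). The same norm controls the density.
- The velocity and magnetic field need energy estimates only for $(t,x)$-derivatives. Their other derivatives come from the equation and from integration in time.

This dispenses with the artificial viscosity of [1], its separate energy estimates for normal derivatives, its maximum-principle and heat-kernel estimates, and its bootstrap. Existence and uniqueness are proved in Sections 2–4. Section 5 serves only to obtain the constant in (3).

## 2. Three calculus lemmas

Call $\alpha$ *admissible* if $\alpha_3\le2$, and *tangential* if $\alpha_2=\alpha_3=0$. Let $S_n=\mathbb T\times(n,n+1)$. Summing over admissible $\alpha$ with $|\alpha|\le k$, put
$$\|f\|_k=\sum\|\partial^\alpha f\|,\qquad |f|_k=\sum\sup_{n\ge0}\|\partial^\alpha f\|_{L^2(S_n)}\le\|f\|_k .$$
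The second norm is for coefficients, which need not decay. Let $[f]_k$ be the part of $\|f\|_k$ with $\alpha$ tangential.

Since $[\partial_y,Z]=\varphi'\partial_y$, we get equivalent norms by reordering the factors of $\partial^\alpha$ or replacing $Z^j$ by $\varphi^j\partial_y^j$. If $\alpha$ is admissible and not tangential, then $\partial^\alpha$ contains a factor $\partial_y$. Hence
$$\|\partial^\alpha f\|\le C\|f_y\|_{|\alpha|-1}\ \text{ for such }\alpha,\qquad \|f\|_k\le[f]_k+C\|f_y\|_{k-1}. \tag{4}$$

On each strip $S_n$, the one-dimensional embedding $H^1\subset L^\infty$ gives
$$\|af\|_{L^2}\le C\|a\|_{H^i_xH^j_y}\|f\|_{H_x^{1-i}H_y^{1-j}},\qquad i,j\in\{0,1\}. \tag{5}$$
So a product costs one $\partial_x$ and one $\partial_y$, and each may be charged to either factor. Weighted bounds follow by summing squares over the strips. In the same way, if $\gamma_3\le1$ and $k=|\gamma|+2$,
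$$\|\partial^\gamma f\|_{L^\infty}\le C|f|_k,\qquad \|(1+y)^l\partial^\gamma f\|_{L^\infty}\le C\|f\|_k,\qquad \|a\,\partial^\gamma f\|\le C|a|_0\|f\|_k. \tag{6}$$

**Lemma 1.**

(a) *Let $s\ge3$ and $k\le s$. If $\beta+\gamma$ is admissible, $|\beta|\le s$, $|\gamma|\le k$ and $|\beta+\gamma|\le k+1$, then*
$$\|\partial^\beta a\,\partial^\gamma f\|\le C|a|_s\|f\|_k.$$
*In particular $\|af\|_k\le C|a|_s\|f\|_k$. The same holds with the norms $|\cdot|$ throughout.*

(b) *If the values of $a$ lie in a compact set near which $\Phi$ is smooth, then $|\Phi(a)|_m$ is bounded in terms of $|a|_m$.*

(c) *If $f|_{y=0}=0$, then $|f|_k+|f/y|_k+|f/\varphi|_k\le C\|f_y\|_k$.*

*Proof.* (a) In (5), charge $\partial_y$ to $a$ unless $|\beta|=s$ or $\beta_3=2$. In those two cases $|\gamma|<k$ and $\gamma_3\le1$, so charge it to $f$. Since $|\beta+\gamma|+2\le s+k$, one of the factors still has room for $\partial_x$.

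(b) By (6), $a$ is Lipschitz, which bounds $|\Phi(a)|_2$. Every admissible derivative of higher order contains a factor $X\in\{\partial_t,\partial_x,Z\}$. By (a), $|X\Phi(a)|_{k-1}\le C|Xa|_{m-1}|\Phi'(a)|_{k-1}$ for $k\le m$. Induct on $k$.

(c) For $f$ itself use (4), and for tangential $\alpha$ use $|\partial^\alpha f|\le\int_0^\infty|\partial^\alpha f_y|\,dy$ and $l\ge1$. Next, $f/y=\int_0^1f_y(\theta y)\,d\theta$ and $\theta\varphi(y)\le\varphi(\theta y)$. Therefore
$$\|\varphi^i\partial_y^{i+j}(f/y)\|_{L^2}\le\int_0^1\theta^{-1/2}d\theta\ \|\varphi^i\partial_y^{i+j}f_y\|_{L^2},$$
and likewise after tangential differentiation. Finally, $f/\varphi=f+f/y$. ∎

We use once the norms $\|\cdot\|_k'$ and $|\cdot|_k'$ in which only $\alpha_3\le1$ is allowed. Part (c) and the bound $\|af\|'_k\le C|a|'_k\|f\|'_k$, $k\ge3$, hold for them by the same proofs, with $\beta_3=1$ in place of $\beta_3=2$.

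**Lemma 2.** *For admissible $\alpha$ with $|\alpha|\le m$,*
$$\|\partial^\alpha(af_x)-a\,\partial_x\partial^\alpha f\|\le C|a|_m\|f\|_m,$$
$$\|\partial^\alpha(wf_y)-w\,\partial_y\partial^\alpha f-(\partial^\alpha w)f_y\|\le C|w/\varphi|_{m-1}\|f\|_m .$$

*Proof.* The first bound follows from Leibniz' rule and Lemma 1(a) with $s=m$, $k=m-1$.

For the second, write $wf_y=bZf$ with $b=w/\varphi$, as in [5]. The case $\alpha=0$ is clear. Otherwise, the Leibniz terms that differentiate both factors are covered by Lemma 1(a) with $s=k=m-1$. The other two terms are
$$b\,\partial^\alpha Zf=w\,\partial_y\partial^\alpha f+b[\partial^\alpha,Z]f,\qquad (\partial^\alpha b)Zf=(\partial^\alpha w)f_y-([\partial^\alpha,\varphi]b)f_y .$$
These commutators involve admissible derivatives of order at most $m$ and $m-1$ respectively, so (6) applies. ∎

**Lemma 3 (change of variables).** *Suppose that $a\ge a_0>0$ and $\|a-1\|_m\le K$ at some time. Let $\tilde f$ be $f$ written in the variables $(t,x,z)$, where $z=\psi=\int_0^ya$. Then, at that time, $\|\tilde f\|_k\le C(a_0,K)\|f\|_k$ for all $k\le m$.*

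*Proof.* We have $z\asymp y$ and $dz=a\,dy$, so the two $L^2_l$ norms are equivalent. Put $p=\psi/y$. In the old variables, the new fields $\partial_t$, $\partial_x$ and $\varphi(z)\partial_z$ are
$$\partial_t-\frac{\psi_t}{a\varphi}Z,\qquad \partial_x-\frac{\psi_x}{a\varphi}Z,\qquad \frac{p}{a(1-\varphi+\varphi p)}Z .$$
Lemma 1(c) bounds $|p|_m$, $|\psi_t/\varphi|_{m-1}$ and $|\psi_x/\varphi|_{m-1}$. By parts (a) and (b), all three coefficients are bounded in $|\cdot|_{m-1}$. Each new field is therefore bounded from $\|\cdot\|_j$ to $\|\cdot\|_{j-1}$ for $1\le j\le m$.

Apply these fields first. Then apply $\partial_z=a^{-1}\partial_y$ or $\partial_z^2=a^{-2}\partial_y^2-a^{-3}a_y\partial_y$, whose coefficients are bounded by (6). ∎

## 3. Solving the system in stream-function coordinates

Let $\psi=\int_0^yh$, so that $g=-\psi_x$ and $\mathcal M\psi=0$. For any choice of $v$ in $\mathcal D$,
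$$\partial_y(\mathcal D\psi-\kappa h_y)=(\mathcal Dh-\mathcal Mu-\kappa h_{yy})+h(u_x+v_y). \tag{7}$$
Thus solutions of (1) satisfy $\mathcal D\psi=\kappa h_y$. If $h>0$, then in the variables $(t,x,z=\psi)$,
$$\partial_y=h\partial_z,\qquad \mathcal M=h\partial_x,\qquad \mathcal D=\partial_t+u\partial_x+w\partial_z,\qquad w:=\kappa hh_z. \tag{8}$$
System (1) becomes
$$\rho_t+u\rho_x+w\rho_z=0,\qquad AW_t+BW_x-\Lambda W_{zz}=F,\qquad (u,h_z)|_{z=0}=0, \tag{9}$$
where $\Lambda=\operatorname{diag}(\mu,\kappa)$ and
$$A=\frac1{h^2}\begin{pmatrix}\rho&0\\0&1\end{pmatrix},\qquad B=\frac1{h^2}\begin{pmatrix}\rho u&-h\\-h&u\end{pmatrix},\qquad F=\begin{pmatrix}(\mu-\kappa\rho)h^{-1}h_zu_z\\0\end{pmatrix}.$$
The nonlocal terms $v,g$ have disappeared, and $A,B$ are symmetric.

In this section all norms refer to $(t,x,z)$. Put
$$\mathcal N_T(U)=\sup_{[0,T]}\big(\|U-1\|_m+\|W_z\|_{m-1}\big)+\Big(\int_0^T\big(\|W_z\|_m^2+\|W_{zz}\|_{m-1}^2\big)dt\Big)^{1/2}.$$

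**Proposition 4.** *Let $U_0-1\in H_l^{4m-2}$ and $\rho_0,h_0\ge\delta$. Suppose that the $U_k$ computed from (9) satisfy the boundary conditions for $k<m$, and that $\|U(0)-1\|_m+\|W_z(0)\|_{m-1}\le K$. Then (9) has a solution on $[0,T]$ with datum $U_0$ such that*
$$\rho,h\ge\delta/2,\qquad \mathcal N_T(U)+\sup_{[0,T]}\|W_{zz}\|_{m-1}\le C.$$
*Here $T>0$ and $C$ depend only on $K,\delta,m,l,\mu,\kappa$.*

*Proof.* Constants $C_0$ depend only on these parameters. Constants $C_R$ may also depend on $R$, and $T\le1$ is always small in terms of $C_R$. Note that $U_0-1,U_1,\dots,U_{m-1}\in H^{2m}_l$.

Let $\mathcal K(T,R)$ be the set of $U$ that satisfy the boundary conditions, $\mathcal N_T(U)\le R$, and $\partial_t^kU(0)=U_k$ for $k<m$. Take $\bar U\in\mathcal K(T,R)$, and let bars denote coefficients evaluated at $\bar U$. By (6), $|\bar U-U_0|\le C_RT\le\delta/2$, so $C_0^{-1}\le\bar A\le C_0$. Lemma 1 gives
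$$|\bar A|_m+|\bar B|_m+\|\bar F\|_{m-1}\le C_R.$$
Put $\sigma=|\bar u|_m+|\bar w|_m+|\bar w/\varphi|_{m-1}$. Applying Lemma 1 also to $\bar w$, $\bar F_t$ and $\bar F_x$, we get
$$\int_0^T\big(\sigma+[\bar F]_m\big)dt\le C_R\int_0^T\big(1+\|\bar W_z\|_m+\|\bar W_{zz}\|_{m-1}\big)dt\le C_R\sqrt T. \tag{10}$$
Define $\Gamma\bar U=U$ by the linear problems
$$\rho_t+\bar u\rho_x+\bar w\rho_z=0,\qquad LW:=\bar AW_t+\bar BW_x-\Lambda W_{zz}=\bar F, \tag{11}$$
with the given initial and boundary conditions. Steps 1–3 construct $U$ and find $R_0>K$, independent of $R$, such that
$$\Gamma:\mathcal K(T,R)\to\mathcal K(T,R_0)\qquad\text{for all }T\le T(R). \tag{12}$$

**Step 1: the density.** Apply $\partial^\alpha$ to the transport equation and take the $L^2_l$ product with $\partial^\alpha(\rho-1)$. There is no boundary term, because $\bar w|_{z=0}=0$. Lemma 2 and (6) give $\frac d{dt}\|\rho-1\|_m\le C_0\sigma\|\rho-1\|_m$. By (10),
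$$\|\rho-1\|_m\le Ke^{C_R\sqrt T}\le2K .$$

To justify this, mollify $\bar u$ and $b=\bar w/\varphi$ in $(x,z)$, sampling only heights in $(z+\varepsilon,z+2\varepsilon)$. This increases $\sigma$ by at most a constant factor. Indeed, $\sigma$ is equivalent to a sum of norms of ordinary derivatives of $\bar u$ and $b$ with the nondecreasing weights $\varphi^j$. Characteristics give a solution $\rho^\varepsilon$ smooth enough for the estimate.

The initial time derivatives of $\bar u-1$ and $b$ of order less than $m$ lie in $H^{2m-2}$, so their mollifications converge there. The equation then gives $\|\rho^\varepsilon(0)-\rho(0)\|_m\to0$, where $\rho(0)$ is computed from the $U_k$. A weak limit of $\rho^\varepsilon$ is the required solution.

**Step 2: tangential derivatives of $W$.** We use Galerkin's method. Put
$$W_*=(1-e^{-z},1),\qquad G=\bar F-LW_*,\qquad P=\sum_{k<m}\frac{t^k}{k!}W_k-W_*.$$
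We must solve $LY=G$ for $Y=W-W_*$. By the definition of the $W_k$,
$$\partial_t^k(G-LP)(0)=0\quad(k<m-1),\qquad \partial_t^{m-1}(G-LP)(0)=\bar A(0)W_m. \tag{13}$$

Let $\mathcal V$ be the Hilbert space of pairs in $H^2_l(0,\infty)$ satisfying the boundary conditions, with orthonormal basis $(\phi_j)$. Let $X_n$ be spanned by the products of $\phi_1,\dots,\phi_n$ with trigonometric polynomials of degree at most $n$. Let $P_n(t)\in X_n$ be the truncated expansion of $P(t)$, and put $G_n=G+L(P_n-P)$. The coefficients of $P$ lie in $H^{m+2}(\mathbb T;\mathcal V)$, so $[G_n-G]_m\to0$ uniformly in $t$, by (5).

Define $Y_n\in H^{m+1}(0,T;X_n)$ by the linear ordinary differential system
$$LY_n-G_n\perp X_n\ \text{ in }L^2_l,\qquad Y_n(0)=P_n(0).$$
Then $L(Y_n-P_n)-(G-LP)\perp X_n$. By (13), $\partial_t^kY_n(0)=\partial_t^kP_n(0)$ for $k<m$, and $\partial_t^mY_n(0)$ is the $\bar A(0)$-orthogonal projection of $W_m$ onto $X_n$. Hence $[Y_n(0)]_m\le C_0$ for large $n$.

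Let $\alpha$ be tangential with $|\alpha|\le m$. Since $\partial_xX_n\subset X_n$, we may apply $\partial^\alpha$ to the system and test with $\partial^\alpha Y_n$. Charging $\partial_z$ to $Y_n$ in (5) gives
$$\|[\partial^\alpha,L]Y_n\|\le C_R\big([Y_n]_m+[\partial_zY_n]_m\big).$$
Let $e_n=\sum_\alpha\|\bar A^{1/2}\partial^\alpha Y_n\|^2$. Integration by parts, the symmetry of $\bar B$ and Young's inequality yield
$$e_n'+C_0^{-1}[\partial_zY_n]_m^2\le C_R\,e_n+C_0[G_n]_m\sqrt{e_n} .$$
By Gronwall's inequality and (10), $\sup e_n+\int_0^T[\partial_zY_n]_m^2\le C_0$ for large $n$.

A weak limit gives a solution $W$ with $\partial_t^kW(0)=W_k$ for $k<m$. The Dirichlet condition passes to the limit, and the Neumann condition follows from the weak formulation. Moreover,
$$\sup\,[W-1]_m+\int_0^T[W_z]_m^2\,dt+\sup\,[W_z]_{m-1}\le C_0, \tag{14}$$
where the third bound follows from the second by integration in time.

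**Step 3: the other derivatives of $W$.** Use (4) and $\Lambda W_{zz}=\bar AW_t+\bar BW_x-\bar F$. For $1\le k\le m$,
$$\begin{aligned}
\|W-1\|_k&\le[W-1]_k+C_0\|W_z\|_{k-1},\\
\|W_{zz}\|_{k-1}&\le C_R(1+\|W-1\|_k),\\
\|W_z\|_k&\le[W_z]_k+C_0\|W_{zz}\|_{k-1}.
\end{aligned}$$
Starting from (14), induction on $k$ gives $\sup\|W_{zz}\|_{m-1}\le C_R$. Consequently
$$\int_0^T\big(\|W_z\|_m^2+\|W_{zz}\|_{m-1}^2\big)dt\le C_0+C_RT\le C_0+1.$$
Then $\|W_z(t)\|_{m-1}\le K+\int_0^t\|W_z\|_m\le C_0$, and finally $\|W-1\|_m\le C_0$. This proves (12).

**Step 4: the set is not empty.** The polynomial $\sum_{k<m}t^kU_k/k!$ belongs to $\mathcal K(\tau,R_0)$ for all sufficiently small $\tau$. To reach a uniform time we use Hestenes' reflection [6]. Choose $c_1,\dots,c_m$ with $\sum_jc_j(-1/j)^k=1$ for $0\le k<m$. The formula
$$U(\tau+s)=\sum_jc_jU(\tau-s/j),\qquad 0<s\le\tau,$$
extends elements of $\mathcal K(\tau,R_0)$ to elements of $\mathcal K(2\tau,C_mR_0)$, with $C_m\ge1$ depending only on $m$. Fix $R=C_mR_0$ and $T\le T(R)$. Start from $\tau=2^{-n}T$ with $n$ large, and apply the extension and $\Gamma$ alternately. After $n$ rounds we have an element of $\mathcal K(T,R_0)$.

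**Step 5: contraction.** By weak compactness, $\mathcal K(T,R_0)$ is complete for the distance
$$d(U,U')=\sup_{[0,T]}\|U-U'\|+\Big(\int_0^T\|W_z-W_z'\|^2dt\Big)^{1/2}.$$
Its elements are uniformly bounded and Lipschitz in $(t,x,z)$, by (6). So $\Gamma\bar U-\Gamma\bar U'$ solves equations with the left sides of (11), with zero data and with sources bounded pointwise by $C_0(|\bar U-\bar U'|+|\bar W_z-\bar W_z'|)$. The $L^2_l$ energy estimate gives
$$d(\Gamma\bar U,\Gamma\bar U')\le C_0\sqrt T\,d(\bar U,\bar U'). \tag{15}$$
Here the transport estimate uses $\bar w_z\in L^1_tL^\infty$, which follows from (10). Taking $\bar U=\bar U'$ shows that $\Gamma$ is single-valued. For small $T$ it is a contraction, and its fixed point solves (9). Step 3 gives the bound on $W_{zz}$. ∎

## 4. Existence and uniqueness for (1)

From now on $C$ may depend on $m,l,\mu,\kappa,\delta,N,M$. First let $U_0$ be regular and satisfy (2).

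**Transforming the datum.** Solve (1) for $W_{yy}$, and write $v\partial_y=(v/\varphi)Z$ and $g\partial_y=(g/\varphi)Z$. Since $\|U(0)-1\|_m'\le C$, the primed version of Lemma 1 gives $\|W_{yy}(0)\|'_{m-1}\le C$. Together with (2), this yields
$$\|U(0)-1\|_m+\|W_y(0)\|_{m-1}\le C. \tag{16}$$

The polynomial $U^a=\sum_{k\le m}t^kU_k/k!$ satisfies (1), including the boundary conditions, up to $O(t^m)$. By (7), it also satisfies $\mathcal D\psi-\kappa h_y=O(t^m)$. Written in the variable $z=\int_0^yh^a$, it therefore satisfies (9) up to $O(t^m)$. So its initial time derivatives up to order $m$ are those computed from (9), and they satisfy the boundary conditions for $k<m$.

At $t=0$, the change of variables and its inverse have bounded derivatives of orders $1,\dots,4m-2$. Hence the new datum lies in $1+H_l^{4m-2}$. Lemma 3, applied at $t=0$ to $U^a-1$ and $W^a_y/h^a$, turns (16) into the bound required by Proposition 4.

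**Transforming the solution back.** Take the solution given by Proposition 4. Put $y=\int_0^zh^{-1}dz$, with inverse $z=\psi(t,x,y)$. Then $\psi_y=h$ and $U(0)=U_0$. Define $g=-\psi_x$, and define $v$ by the equation $\mathcal D\psi=\kappa h_y$.

With these definitions (8) holds, so (9) gives the three equations in (1). Identity (7) then gives $u_x+v_y=0$. Also $v=g=0$ on the boundary, because $\psi=h_y=0$ there. Thus $U$ solves (1).

Lemma 3 with $a=1/h$, applied to $U-1$, $hW_z$ and $h(hW_z)_z$, gives
$$\sup_{[0,T]}\big(\|U-1\|_m+\|W_y\|_{m-1}+\|W_{yy}\|_{m-1}\big)+\int_0^T\|W_y\|_m^2\,dt\le C. \tag{17}$$
By (6), it follows that $\mathcal E(T)\le C$ and that $U\to1$ as $y\to\infty$.

**Limits of regular data.** The corresponding solutions satisfy (17) on a common interval. By (6), $U$, $U_x$ and $W_y$ are uniformly bounded and Lipschitz. Along a subsequence they converge locally uniformly, and so do $v$ and $g$. The other derivatives converge weakly. The limit solves (1) and inherits any common bound on $\mathcal E(T)$, by lower semicontinuity.

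**Uniqueness.** Let $U$ be any solution with $\mathcal E(T)<\infty$. The bound on $E$ and the embedding $H^1_xH^1_y\subset L^\infty$ show that $U,U_t,U_x,\rho_y,\psi_t,\psi_x$ are bounded. So is $W_y$, since it belongs to $H^1(0,T;H^1_xH^1_y)$.

As long as $\rho$ and $h$ have positive lower bounds, $U$ therefore transforms into a bounded Lipschitz solution of (9), with $U-1$, its first derivatives and $W_{zz}$ in $L^2_tL^2_l$. The equation for $h$ shows that $h_{zz}$ is bounded, and hence so is $w_z$. These are the only properties used to prove (15).

Suppose that $U$ agrees with our solution up to a time $t_0<T$. By continuity, both have $\rho,h\ge\delta/4$ slightly beyond $t_0$. By (15), their transforms agree slightly beyond $t_0$. So do the solutions themselves, because $y=\int_0^zh^{-1}dz$. Hence they agree on $[0,T]$.

## 5. The explicit bound

It remains to prove (3) for regular data, after decreasing $T$. Write $f\simeq f'$ if $f-f'$ is bounded by $C$ in $L^2(0,T;L^2_l)$. Identities are understood in distributions. Each derivative $\partial^\alpha U$ in $E$ is weakly continuous in time and has the initial value computed from the datum. For $\partial_t^mU$, this follows by differentiating (1) $m-1$ times in $t$.

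Fix $\alpha$ with $|\alpha|\le m$ and $\alpha_3\le1$, and write $\dot f=\partial^\alpha f$. By (17) and Lemma 1(c), the functions $v,g,v/\varphi,g/\varphi$ are bounded in $|\cdot|_{m-1}$. So Lemma 2 gives, for $f=\rho,u,h$,
$$\partial^\alpha\mathcal Df\simeq\mathcal D\dot f+\dot vf_y,\qquad \partial^\alpha\mathcal Mf\simeq\mathcal M\dot f+\dot gf_y. \tag{18}$$
The field $(u,v)$ is bounded, Lipschitz, divergence-free and tangent to the boundary. Integration along its flow shows that, if $\sup\|f\|\le C$,
$$\mathcal Df\simeq0\quad\Longrightarrow\quad\|f(t)\|^2\le\|f(0)\|^2+C\sqrt T. \tag{19}$$

**Case 1: $|\alpha|<m$, or $\alpha$ is not tangential.** By (4) and (17), we have $\partial_t\dot W\simeq0$, $\|\dot W_y\|\le C$ and $|\dot v|_0\le C$. Then (18) and (6) give $\mathcal D\dot\rho\simeq0$. Hence
$$\sup\|\partial^\alpha(U-1)\|^2+\int_0^T\big(\mu\|\dot u_y\|^2+\kappa\|\dot h_y\|^2\big)dt\le\|\partial^\alpha(U-1)(0)\|^2+C\sqrt T. \tag{20}$$
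The $L^\infty$ terms in $E$ change by at most $CT$, by (6) and $m\ge5$.

**Case 2: $\alpha$ is tangential and $|\alpha|=m$.** We use the corrected unknowns of [2] and [1]:
$$\xi=\dot\psi/h,\qquad f^\flat=\dot f-\xi f_y .$$
By (17), $|\xi|_0+|\xi_y|_0\le C$.

Apply $\partial^\alpha$ to $\psi_t-ug+hv=\kappa h_y$. Lemma 1(a) shows that $\dot\psi_t+u\dot\psi_x+h\dot v$ is bounded in $L^2$ in time for the norm $|\cdot|_0$. Hence so is $\mathcal D\xi+\dot v$. The same holds for $\mathcal M\xi+\dot g$, since $\dot g=-\dot\psi_x$. By (6), formula (18) becomes
$$\partial^\alpha\mathcal Df\simeq\mathcal Df^\flat,\qquad \partial^\alpha\mathcal Mf\simeq\mathcal Mf^\flat.$$
Lemma 1(a) also gives $[\partial^\alpha,\rho]\mathcal Du\simeq0$. Therefore
$$\mathcal D\rho^\flat\simeq0,\qquad \rho\,\mathcal Du^\flat\simeq\mathcal Mh^\flat+\mu\dot u_{yy},\qquad \mathcal Dh^\flat\simeq\mathcal Mu^\flat+\kappa\dot h_{yy}.$$

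Use (19) for the first equation, and take the $L^2_l$ products of the other two with $u^\flat$ and $h^\flat$. The boundary terms vanish, since $u^\flat=\dot h_y=0$ at $y=0$. The two $\mathcal M$ terms combine into $\mathcal M(u^\flat h^\flat)$, whose weighted integral is bounded. Also $\|W^\flat_y-\dot W_y\|\le C$, by (6) and (17). With $Q=\|\rho^\flat\|^2+\|\sqrt\rho\,u^\flat\|^2+\|h^\flat\|^2$, we obtain
$$Q(t)+2\int_0^t\big(\mu\|\dot u_y\|^2+\kappa\|\dot h_y\|^2\big)ds\le Q(0)+C\sqrt T. \tag{21}$$

To justify the computation for $W^\flat$, mollify in $(t,x)$ using only later times. The integrations by parts are then valid. The commutators vanish in the limit by Friedrichs' lemma [7]: $[J_\varepsilon,a\partial]f\to0$ in $L^2$ for a mollifier $J_\varepsilon$, bounded Lipschitz $a$, $f\in L^2$ and $\partial\in\{\partial_t,\partial_x\}$. The same computation for the difference of two mollifications shows that they converge in $L^2_l$ uniformly in time down to $t=0$.

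It remains to compare $U^\flat$ with $\dot U$. We have $\xi=h^{-1}\int_0^y\dot h=\int_0^yh^\flat/h$. Since $h\ge\delta/2$ and $l\ge1$,
$$\|\xi\|_{L^2_xL^\infty_y}\le\frac2\delta\min\big(\|\dot h\|,\|h^\flat\|\big).$$
For small $T$, (20) gives $\|U_y\|^2+\|U_{xy}\|^2\le2N$. The Sobolev inequality in $x$ then yields
$$\lambda^{-1}\|\dot U\|\le\|U^\flat\|\le\lambda\|\dot U\|,\qquad \lambda=c\sqrt N/\delta,$$
with $c$ absolute. Since $\rho$ is transported, we also have $\delta\le\rho\le\sup\rho_0\le\lambda$, after increasing $c$. Thus (21) gives (20) in this case too, with the initial term multiplied by $2\lambda^5/\delta$.

Summing over $\alpha$, we find
$$\mathcal E(T)\le2\lambda^5\delta^{-1}N+C\sqrt T .$$
Choose $T$ so that $C\sqrt T\le1$. This gives (3) and completes the proof of the theorem. ∎

## References

[1] J. Gao, D. Huang, Z.-a. Yao, *Boundary layer problems for the two-dimensional inhomogeneous incompressible magnetohydrodynamics equations*, arXiv:1810.11258.

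[2] C.-J. Liu, F. Xie, T. Yang, *MHD boundary layers theory in Sobolev spaces without monotonicity I: Well-posedness theory*, Comm. Pure Appl. Math. 72 (2019), 63–121; arXiv:1611.05815.

[3] Y. Huang, C.-J. Liu, T. Yang, *Local-in-time well-posedness for compressible MHD boundary layer*, J. Differential Equations 266 (2019); arXiv:1803.06681.

[4] S. Li, F. Xie, *Prandtl boundary layer expansion with strong boundary layers for inhomogeneous incompressible magnetohydrodynamics equations in Sobolev framework*, arXiv:2306.14387.

[5] N. Masmoudi, F. Rousset, *Uniform regularity for the Navier–Stokes equation with Navier boundary condition*, Arch. Ration. Mech. Anal. 203 (2012), 529–575.

[6] M. R. Hestenes, *Extension of the range of a differentiable function*, Duke Math. J. 8 (1941), 183–192.

[7] K. O. Friedrichs, *The identity of weak and strong extensions of differential operators*, Trans. Amer. Math. Soc. 55 (1944), 132–151.
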